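\documentclass[11pt]{article}

\usepackage{fullpage,times,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nukc}{\textsf{NUkC}\xspace}
\newcommand{\cov}{\mathsf{Cov}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}

\title{Non-Uniform $k$-Center without Firefighters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \textsf{Non-Uniform $k$-Center} (\nukc) problem asks to cover a finite metric space by $k$ balls of prescribed radii, all dilated by a common factor that is as small as possible. Chakrabarty, Goyal and Krishnaswamy showed that it has an $(O(1),O(1))$ bi-criteria approximation. Their proof, like every later one we know of, rounds a linear program by converting its solution into a firefighter problem on a tree.

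We give a short, self-contained proof that builds no such tree. The new ingredient is a lemma that removes the largest radius from a fractional cover without raising the budget of any other radius. Together with a variant of the dual-guided search of Blauth and Pr\"u{\ss}ner, it yields a deterministic polynomial-time algorithm that uses each ball at most $10$ times and has at most $4$ times the optimum dilation.
\end{abstract}

\section{Introduction}

Suppose $k$ transmitters of different strengths are to serve a set of sites. We may choose where each one stands, and we may amplify all their ranges by a common factor. How little amplification suffices? For identical transmitters this is the $k$-center problem. The general question was posed by Chakrabarty, Goyal and Krishnaswamy~\cite{CGK16}. Below, $B(p,r)$ is the set of points at distance at most $r$ from $p$.

\begin{definition}[Non-Uniform $k$-Center (\nukc)]
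Given a finite metric space $(X,d)$ and radii $r_1\ge\cdots\ge r_k\ge 0$, find centers $c_1,\ldots,c_k\in X$ and the least dilation $\alpha\ge0$ such that the balls $B(c_j,\alpha r_j)$ cover $X$. We assume that some dilation suffices, and denote the optimum by $\alpha^*$.
\end{definition}

The $k$-center problem has a $2$-approximation~\cite{Gon85,HS85}, whereas approximating \nukc within any constant is NP-hard~\cite{CGK16}. One therefore allows extra balls. An \emph{$(a,b)$-bi-criteria algorithm} covers $X$ using, for each $j$, at most $a$ balls of radius at most $b\,\alpha^* r_j$. The main theorem of~\cite{CGK16} is that $a$ and $b$ can both be constant. We reprove it in the following form.

\begin{theorem}\label{thm:main}
\nukc has a deterministic polynomial-time $(10,4)$-bi-criteria algorithm.
\end{theorem}

Better constants are known (see Section~\ref{sec:related}); our contribution is the proof. It relies only on three textbook facts~\cite{Sch86}:
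\begin{itemize}
\item linear programs can be solved, and vertex solutions found, in polynomial time;
\item a nonempty polyhedron defined by nonnegativity of all variables and $M$ further constraints has a vertex, and each vertex has at most $M$ nonzero coordinates;
\item Farkas' lemma: if $Px\ge \mathbf 1$, $Qx\le b$, $x\ge0$ has no solution, then there are $\mu,\lambda\ge0$ with $P^{\top}\mu\le Q^{\top}\lambda$ and $b^{\top}\lambda<\mathbf 1^{\top}\mu$.
\end{itemize}

\subsection{Discussion on Techniques}

The known proofs group the radii into logarithmically many levels, search for the few largest balls, and place the others by LP rounding. The search was the most intricate part of~\cite{CGK16}. Blauth and Pr\"u{\ss}ner~\cite{BP26} greatly simplified it by letting the LP dual guide it, and theirs is the simplest earlier proof we know.

Their rounding, however, still passes through the firefighter problem, and so rests on two further results. The first is the LP-aware reduction of~\cite{CGK16}. It builds a tree by clustering at geometrically growing scales, shows that the fractional cover induces a fractional solution protecting every leaf, and sums distances along tree paths. The second is a theorem of Adjiashvili, Baggio and Zenklusen~\cite{ABZ16} on the vertices of the firefighter LP, proved by examining linear dependencies among tight root-to-leaf constraints. With $h$ levels, the two together round a fractional cover with dilation $8$ and $h$ extra balls per level.

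We replace both results by Lemma~\ref{lem:peel}, which handles a single level. Suppose the balls of the largest radius cover a point $v$ to extent $c<1$. Imagine that with probability $c$ we open an enlarged ball at $v$ and discard the smaller fractional balls near $v$, and that otherwise we multiply their weights by $1/(1-c)$. In expectation, no budget is exceeded. Since there are only $h$ budgets, a vertex of a small LP settles all but $h$ of these choices, and we open a ball wherever the choice is unsettled. What remains is a fractional cover with one level fewer, so we can repeat. Distance errors do not accumulate, because a point is either covered outright or passed on unchanged. The radii therefore need not be geometric, and the dilation is $4$ instead of $8$.

The rest of the proof (Section~\ref{sec:algo}) follows earlier work, and we give it in full. Grouping by powers of two and rounding two ranges of levels separately come from~\cite{ABZ16,CGK16}. The dual-guided search is due to~\cite{BP26}. Our only change is to take the candidates from a maximal family of disjoint balls, where they use sampling or a hitting set.

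\subsection{Related Work and Open Questions}\label{sec:related}

The natural LP for the firefighter problem has integrality gap $\Theta(\log^* n)$~\cite{CC10}, and the lower bound carries over to \nukc~\cite{CGK16}. Rounding alone thus cannot prove Theorem~\ref{thm:main}. Blauth, N\"obel and Zenklusen~\cite{BNZ25} obtained a $(2,15+\varepsilon)$-bi-criteria algorithm. The results of~\cite{BP26} give a randomized $(2,8+\varepsilon)$ algorithm and a deterministic $(O_\varepsilon(1),2+\varepsilon)$ algorithm.

The tools inside Lemma~\ref{lem:peel} are familiar. Choosing representatives in order of LP coverage is used for $k$-center with outliers~\cite{CGK16,HPST17}. The closest precedent is the pseudo-approximation for colorful $k$-center of Bandyapadhyay, Inamdar, Pai and Varadarajan~\cite{BIPV19}, which follows such a clustering by a sparse vertex of an auxiliary LP. There the representatives collect points. Here they collect, and rescale, the smaller fractional balls, and this is what lets the step be iterated. Jia, Rohwedder, Sheth and Svensson~\cite{JRSS21} also remove one radius from an instance, but they remove the smallest and pay with outliers.

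We do not know whether the factor $4$ in Theorem~\ref{thm:round} can be lowered to $2$ with a comparable additive loss.

\section{Rounding the LP One Radius at a Time}\label{sec:round}

Let $T$ be a finite set of integers, called \emph{levels}. Level $t$ has a radius $\rho_t\ge0$, nonincreasing in $t$, and an integer budget $b_t\ge0$. A \emph{ball of level $t$} is a pair $(q,t)$ with $q\in X$, which we also regard as the set $B(q,\rho_t)$.

\medskip\noindent
\textbf{LP-relaxation.} Each ball receives a weight $x_{q,t}\ge0$. Let $\cov_t(p):=\sum_{q\in B(p,\rho_t)}x_{q,t}$ be the weight of the level-$t$ balls containing $p$. For $U\subseteq X$, the program $\LP(U,T,b)$ is
\[
\sum_{t\in T}\cov_t(p)\ge 1\quad\forall p\in U,
\qquad\qquad
\sum_{q\in X}x_{q,t}\le b_t\quad\forall t\in T .
\]
When $T=\emptyset$, it is feasible only for $U=\emptyset$.

\begin{theorem}\label{thm:round}
If $\LP(U,T,b)$ is feasible, then in polynomial time we can cover $U$ using at most $b_t+|T|$ balls of radius $4\rho_t$ for each $t\in T$.
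\end{theorem}

Algorithm~\ref{alg:peel} chooses the centers for the first level, and the lemma after it lets us continue.

\begin{algorithm}[ht]
\caption{$\mathsf{Peel}(U,T,b)$}\label{alg:peel}
\begin{algorithmic}[1]
\STATE Find a solution $x$ of $\LP(U,T,b)$. Let $s:=\min T$, $T':=T\setminus\{s\}$ and $c(p):=\cov_s(p)$.
\STATE Scan $U$ in nonincreasing order of $c$, keeping a point if it is farther than $2\rho_s$ from all points kept so far. Let $N$ be the set of kept points. Each $p\in U$ then has a \emph{leader} in $N$ (possibly $p$ itself) that lies within $2\rho_s$ of $p$ and has $c$-value at least $c(p)$.
\STATE For each ball that has its level in $T'$ and meets $U$, pick a point of $U$ in it with the largest $c$-value. The leader of that point is the \emph{owner} of the ball. Let $w_{v,t}$ be the $x$-weight of the level-$t$ balls owned by $v$.
\STATE Find a vertex $(y,z)$ of the following system in nonnegative variables $y_v,z_v$, $v\in N$:
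\begin{equation}\label{eq:aux}
y_v+(1-c(v))\,z_v=1\ \ \forall v\in N,\qquad
\sum_{v\in N}y_v\le b_s,\qquad
\sum_{v\in N}w_{v,t}\,z_v\le b_t\ \ \forall t\in T'.
\end{equation}
\STATE Return $C:=\{v\in N: y_v>0\}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:peel}
Suppose $T\neq\emptyset$ and $\LP(U,T,b)$ is feasible. Then Algorithm~\ref{alg:peel} returns a set $C$ with $|C|\le b_s+|T|$, and $\LP(U',T',b)$ is feasible for $U':=U\setminus\bigcup_{v\in C}B(v,4\rho_s)$.
\end{lemma}

\begin{proof}
We check the two assertions in turn.

\begin{claim}
System~\eqref{eq:aux} is feasible, and $|C|\le b_s+|T|$.
\end{claim}
\begin{proof}
The balls $B(v,\rho_s)$, $v\in N$, are disjoint, so $\sum_{v\in N}c(v)\le b_s$. No ball has two owners, so $\sum_{v\in N} w_{v,t}\le b_t$. Hence $y_v=c(v)$, $z_v=1$ is a solution.

A vertex has at most $|N|+|T|$ nonzero coordinates. The equation for $v$ forces at least one of $y_v,z_v$ to be nonzero, so both are nonzero for at most $|T|$ points $v$. Every other $v\in C$ has $z_v=0$ and hence $y_v=1$. There are at most $b_s$ such points.
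\end{proof}

\begin{claim}
$\LP(U',T',b)$ is feasible.
\end{claim}
\begin{proof}
Set $x'_{q,t}:=z_v\,x_{q,t}$ if $v$ owns $(q,t)$, and give weight $0$ to balls without an owner. By~\eqref{eq:aux}, $x'$ respects the budgets. Also by~\eqref{eq:aux}, every $v\in N\setminus C$ has $c(v)<1$ and $z_v=1/(1-c(v))$.

Fix $p\in U'$. Its leader is within $2\rho_s$ of $p$ and so is not in $C$. Thus $c(p)<1$. Consider any ball of a level $t\in T'$ that contains $p$. Let $p^*$ be the point picked for it in Step~3, and let $v$ be its owner. Then
\[
d(p,v)\le d(p,p^*)+d(p^*,v)\le 2\rho_t+2\rho_s\le4\rho_s
\qquad\text{and}\qquad
c(v)\ge c(p^*)\ge c(p).
\]
The first inequality shows that $v\notin C$, and the second then gives $z_v\ge 1/(1-c(p))$. The balls with levels in $T'$ that contain $p$ have total $x$-weight at least $1-c(p)$. Their total $x'$-weight is therefore at least $1$.
\end{proof}
The two claims prove the lemma.
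\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Apply Lemma~\ref{lem:peel}, open the balls $B(v,4\rho_s)$ for $v\in C$, and repeat with $U'$ and $T'$. When no level remains, feasibility says that no point remains. Each round solves its LP afresh, with $x'$ serving only to certify feasibility, so all numbers have polynomial size.
\end{proof}

\section{Getting a $(10,4)$-approximation algorithm}\label{sec:algo}

Theorem~\ref{thm:round} loses only a constant factor when every budget is at least the number of levels. Part~I makes the levels few and the budgets geometric. Part~II rounds all levels except the first few, and Part~III searches for the balls of those first levels. Logarithms are to base $2$.

\subsection{Part I: Grouping the Radii}

Fix a guess $\alpha$ for the optimum dilation. Let $L:=\lfloor\log k\rfloor$, and give level $t\in\{0,\ldots,L\}$ the radius $\rho_t:=\alpha\, r_{2^t}$.

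\begin{lemma}\label{lem:group}
\begin{enumerate}
\item[(i)] If $\alpha=\alpha^*$, then $X$ has a cover $\OPT$ with at most $2^t$ balls of each level $t$.
\item[(ii)] A cover of $X$ with at most $5\cdot2^t$ balls of radius $4\rho_t$ for each $t$ yields a cover with at most $10$ balls of radius $4\alpha r_j$ for each $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take an optimum solution and enlarge its $j$th ball to radius $\rho_t$, where $2^t\le j<2^{t+1}$. For (ii), distribute the balls of level $t$ evenly among the indices $j$ with $2^{t-1}<j\le 2^t$. There are at least $2^{t-1}$ such indices, each has $\alpha r_j\ge\rho_t$, and no index serves two levels.
\end{proof}

\subsection{Part II: Covering with Small Balls}

Let $\sigma:=\lceil\log(L+1)\rceil$ and $\tau:=\lceil\log(\sigma+1)\rceil$, so that $\tau\le\sigma\le L$. Call a level $t$, and its balls, \emph{large} if $t<\tau$ and \emph{small} otherwise. Put $m:=2^\tau$. Then $m=O(\log\log k)$, and $\OPT$ has fewer than $m$ large balls.

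A set $U\subseteq X$ is \emph{easy} if $\LP(U,\{\tau,\ldots,L\},b)$ is feasible for the doubled budgets $b_t=2\cdot2^t$.

\begin{lemma}\label{lem:easy}
An easy set can be covered, in polynomial time, using at most $5\cdot 2^t$ balls of radius $4\rho_t$ for each small level $t$.
\end{lemma}
\begin{proof}
Split the small levels into $T_1:=\{t:\tau\le t<\sigma\}$ and $T_2:=\{t:\sigma\le t\le L\}$. By the choice of $\tau$ and $\sigma$, we have $|T_i|\le2^t$ for every $t\in T_i$.

Let $x$ be an LP solution showing that $U$ is easy, and let $U_i:=\{p\in U:\sum_{t\in T_i}\cov_t(p)\ge\frac12\}$. Then $U=U_1\cup U_2$, and the restriction of $2x$ to $T_i$ solves $\LP(U_i,T_i,2b)$. Theorem~\ref{thm:round} covers $U_i$ with at most $4\cdot2^t+|T_i|\le5\cdot2^t$ balls of radius $4\rho_t$ for each $t\in T_i$.
\end{proof}

\subsection{Part III: Searching for the Large Balls}

If a set is not easy, the LP dual points to a large ball of $\OPT$. This observation is due to~\cite{BP26}.

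\begin{lemma}\label{lem:list}
Given a set $U$ that is not easy, we can compute in polynomial time a list $\Lambda(U)$ of at most $2m\tau$ large balls with the following property. If $\alpha=\alpha^*$, then for some $(v,t)\in\Lambda(U)$, the set $B(v,3\rho_t)$ contains a level-$t$ ball of $\OPT$ that meets $U$.
\end{lemma}
\begin{proof}
By Farkas' lemma, there are a nonnegative measure $\mu$ supported on $U$ and numbers $\lambda_t\ge0$ with
\[
\mu(B(q,\rho_t))\le\lambda_t\ \ \text{for every small ball }(q,t),
\qquad\text{and}\qquad
\sum_{t=\tau}^{L}2\cdot2^t\lambda_t<\mu(U).
\]
We may scale so that $\mu(U)=1$, and we can find such $\mu$ and $\lambda$ by linear programming. Call a ball \emph{heavy} if its measure is at least $1/(2m)$. For each large level, greedily pick a maximal family of pairwise disjoint heavy balls of that level. Each family has at most $2m$ members. Let $\Lambda(U)$ be the union of these families.

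Suppose $\alpha=\alpha^*$. The small balls of $\OPT$ have total measure at most $\sum_{t\ge\tau}2^t\lambda_t<\frac12$, so its large balls have total measure more than $\frac12$. One of them, say $(o,t)$, is therefore heavy, and in particular it meets $U$. By maximality it intersects some $(v,t)\in\Lambda(U)$, and then $B(o,\rho_t)\subseteq B(v,3\rho_t)$.
\end{proof}

Algorithm~\ref{alg:search} tries every listed ball in turn. It maintains a list $A$ of large balls, and writes $a_t$ for the number of entries of $A$ of level $t$. The initial call has $A$ empty.

\begin{algorithm}[ht]
\caption{$\mathsf{Search}(A)$}\label{alg:search}
\begin{algorithmic}[1]
\STATE Let $U_A:=X\setminus\bigcup_{(v,t)\in A}B(v,3\rho_t)$.
\IF{$U_A$ is easy}
\STATE Output the balls $B(v,3\rho_t)$, $(v,t)\in A$, and the cover of $U_A$ from Lemma~\ref{lem:easy}. Stop the whole search.
\ENDIF
\FOR{each $(v,t)\in\Lambda(U_A)$ with $a_t<2^t$}
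\STATE Call $\mathsf{Search}$ on $A$ with $(v,t)$ appended.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:search}
The search runs in polynomial time, and it produces an output if $\alpha=\alpha^*$.
\end{lemma}
\begin{proof}
In every call $a_t\le2^t$ for all large $t$, so $A$ has fewer than $m$ entries. Each call makes at most $2m\tau\le2m^2$ recursive calls. Since $m=O(\log\log k)$, there are at most $(2m^2)^m=k^{o(1)}$ calls in total, and each takes polynomial time.

Now let $\alpha=\alpha^*$. Say that $A$ is \emph{consistent} if, for every large $t$, at least $a_t$ level-$t$ balls of $\OPT$ are disjoint from $U_A$. The empty list is consistent. Suppose the search produces no output, and take a longest consistent list $A$ on which it is called. The set $U_A$ is not easy, so Lemma~\ref{lem:list} gives $(v,t)\in\Lambda(U_A)$ and a level-$t$ ball $O$ of $\OPT$ that meets $U_A$ and lies in $B(v,3\rho_t)$.

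Since $\OPT$ has at most $2^t$ balls of level $t$ and one of them meets $U_A$, consistency implies $a_t<2^t$. So the search is called on $A$ with $(v,t)$ appended. This longer list is consistent, because the uncovered set has only shrunk and is now disjoint from $O$ as well. This contradicts the choice of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The optimum $\alpha^*$ is either $0$ or one of the at most $k|X|^2$ ratios $d(p,q)/r_j$ with $r_j>0$. Run the search on these guesses in increasing order until it produces an output. By Lemma~\ref{lem:search}, this takes polynomial time and ends at some $\alpha\le\alpha^*$. The output covers $X$ with at most $2^t$ balls of radius $3\rho_t$ for each large $t$, and at most $5\cdot2^t$ balls of radius $4\rho_t$ for each small $t$. Lemma~\ref{lem:group}(ii) converts it into a cover with at most $10$ balls of radius $4\alpha r_j\le4\alpha^*r_j$ for each $j$.
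\end{proof}

\end{document}
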